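# Simultaneous Bounds on Anomalous Quartic Couplings from Crossing Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five operators of order $p^4$ in the electroweak chiral Lagrangian modify the quartic gauge vertices and leave the triple ones intact. I show that a limit on one dimension-8 coefficient, from a search for $pp\to WVjj$ with a hadronic $V=W,Z$, bounds four of these couplings while all five vary freely. The result holds at leading power for any angular acceptance, under stated assumptions on the parton content, the jet tagging and the statistical test. The published CMS limit then gives $|\alpha_4|<0.0020$, $|\alpha_5|<0.0022$, $|\alpha_6|<0.0044$ and $|\alpha_7|<0.0041$, jointly at 95% CL. These bounds are 2.5 to 8 times stronger than those of the existing five-parameter LHC fit. Neither set is unitarized. The bound on $\alpha_{10}$ is not improved.

## I. Introduction

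Gauge invariance fixes the four-point couplings of the $W$ and $Z$ in the Standard Model (SM), so measuring them tests the symmetry breaking sector. When the symmetry is realized nonlinearly, five couplings $\alpha_{4,5,6,7,10}$ alter these vertices at order $p^4$ without affecting the triple vertices [1].

Éboli, Gonzalez-Garcia and Mizukoshi [2] showed that $e^+e^-\to W^+W^-Z$ and $ZZZ$ can probe these couplings, one at a time, at the level of $10^{-1}$. Those reactions involve only three combinations of the five. Beyer et al. [3] added vector boson scattering and projected a five-parameter sensitivity of a few times $10^{-2}$.

To my knowledge, the best direct bounds with all five couplings free come from the fit of Éboli, Gonzalez-Garcia and Martines to fully leptonic LHC data [4]. They range from 0.009 to 0.018 for $\alpha_{4,5,6,7}$. The ATLAS combination [5] reaches about 0.002 for $\alpha_4$ and $\alpha_5$, but its operator set has $\alpha_6=\alpha_7=\alpha_{10}=0$.

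Semileptonic searches [6,7] are considerably more sensitive than leptonic ones, but they quote limits on one dimension-8 coefficient at a time. As Ref. [4] stresses, such limits do not in general translate into bounds on the $\alpha_i$.

In this work I show that the translation is possible for the $WV$ final state. This channel does not measure the charge of the hadronic boson, so it adds the three crossed versions of each amplitude, and their sum has no flat direction at any angle. I derive an inequality between the signal for arbitrary couplings and the signal for one operator, with constants close to optimal.

Earlier numerical studies found that combining channels lifts the degeneracy between $\alpha_4$ and $\alpha_5$ [8], and semileptonic data have been used for those two couplings [9]. The amplitudes, the operator dictionary [4,10] and the effective boson approximation [11] used below are also known. The new results are the inequality and the simultaneous bounds that follow from it. No simulation is used.

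## II. Theoretical Framework

I take the SM, with its Higgs couplings unchanged as in Ref. [4], and add the operators in the normalization of Ref. [2]:

$$
\begin{aligned}
\mathcal L={}&\alpha_4[{\rm Tr}(V_\mu V_\nu)]^2+\alpha_5[{\rm Tr}(V_\mu V^\mu)]^2
+\alpha_6{\rm Tr}(V_\mu V_\nu){\rm Tr}(TV^\mu){\rm Tr}(TV^\nu)\\
&+\alpha_7{\rm Tr}(V_\mu V^\mu)[{\rm Tr}(TV_\nu)]^2+\tfrac12\alpha_{10}[{\rm Tr}(TV_\mu){\rm Tr}(TV_\nu)]^2 .
\end{aligned}\tag{1}
$$

Here $V_\mu=(D_\mu\Sigma)\Sigma^\dagger$, $T=\Sigma\tau^3\Sigma^\dagger$, and $\Sigma$ is the Goldstone matrix. In the unitary gauge, with $\hat Z=Z/c_W$,

$$
\frac{\mathcal L}{g^4}=\frac{a_W}{2}(W^+)^2(W^-)^2+\frac{b_W}{2}(W^+\!\cdot W^-)^2
+a_Z(W^+\!\cdot W^-)\hat Z^2+b_Z(W^+\!\cdot\hat Z)(W^-\!\cdot\hat Z)+\frac z4(\hat Z^2)^2,\tag{2}
$$

where

$$
\begin{gathered}
a_W=\alpha_4,\qquad b_W=\alpha_4+2\alpha_5,\qquad a_Z=\alpha_5+\alpha_7,\qquad b_Z=\alpha_4+\alpha_6,\\
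z=\alpha_4+\alpha_5+2(\alpha_6+\alpha_7+\alpha_{10}).
\end{gathered}\tag{3}
$$

At high energy these vertices act mainly on longitudinal bosons, and each $gW_\mu$ or $g\hat Z_\mu$ is replaced by $2p_\mu/v$. Let $s,t,u$ be the invariants of the boson scattering, and define

$$
S=s^2+t^2+u^2,\qquad (x_s,x_t,x_u)=(s^2,t^2,u^2)/S .
$$

In units of $4S/v^4$, the $WWWW$, $WWZZ$ and $ZZZZ$ amplitudes are respectively

$$
F_j=2a_Wx_j+b_W(1-x_j),\qquad G_j=2a_Zx_j+b_Z(1-x_j),\qquad 2z .\tag{4}
$$

In $F_j$, the index $j\in\{s,t,u\}$ labels the channel that carries charge $\pm2$. In $G_j$, it labels the channel that pairs the two $W$'s.

Since $s+t+u=0$, one has $s^4+t^4+u^4=S^2/2$. Thus $\sum_jx_j=1$ and $\sum_jx_j^2=\frac12$, and at every scattering angle

$$
\sum_jF_j^2=Q_W,\qquad \sum_jG_j^2=Q_Z,\qquad Q_V\equiv2a_V^2+2a_Vb_V+\tfrac32b_V^2 .\tag{5}
$$

The form $Q_V$ is positive definite and does not depend on the angle.

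A single channel behaves differently. Same-sign scattering measures only $F_s$, and the physical region is $\frac12\le x_s\le\frac23$. At each angle $F_s$ therefore vanishes for some $\alpha_5/\alpha_4$ between $-\frac52$ and $-\frac32$. This nearly flat direction explains why the marginalized bounds of Ref. [4] are weak, and why the one on $\alpha_5$ is twice the one on $\alpha_4$.

The reference signal will be that of the operator $(f_{S0}/\Lambda^4)[(D_\mu\Phi)^\dagger D_\nu\Phi][(D^\mu\Phi)^\dagger D^\nu\Phi]$. Its four-vector vertices have the form (2), with [4,10]

$$
(a_W,b_W,a_Z,b_Z,z)=\kappa\,(2,0,0,1,1),\qquad
\kappa=\frac{v^4f_{S0}}{16\Lambda^4}=2.297\times10^{-4}\,\frac{f_{S0}/\Lambda^4}{{\rm TeV}^{-4}} .\tag{6}
$$

## III. Limits on Quartic Couplings

I work at tree level and at leading power in $v/\sqrt s$, keeping the full dependence on the virtualities of the incoming bosons. At this order the signal is quadratic in the couplings. The event selection and binning are arbitrary, provided they are blind to the lepton charge and to the flavor of the two tagging jets. The neglected terms are discussed in Sec. IV.

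A light quark of momentum $p$ that emits a boson with momentum $k\simeq\xi p$ has the current $2\sqrt{1-\xi}\,p^\mu+O(p_T)$, for either chirality. Hence $Z$ and $W$ emission into the vertices (2) differ only through couplings and propagators, as in the effective boson approximation [11]. At equal momenta the ratio of their probabilities is

$$
\zeta=\frac{2(l^2+r^2)}{c_W^4}\left(\frac{M_W^2-k^2}{M_Z^2-k^2}\right)^2,\qquad l=T_3-e_qs_W^2,\quad r=-e_qs_W^2 .
$$

For $c_W^2=M_W^2/M_Z^2=0.777$, the factor $2(l^2+r^2)$ is 0.291 for up-type quarks and 0.373 for down-type quarks. Because $k^2\le0$, the squared bracket lies between $c_W^4$ and 1. For every flavor and every momentum, therefore,

$$
0.29\le\zeta\le0.62 .\tag{7}
$$

### A. $pp\to WVjj$

Label the incoming bosons 1 and 2, the leptonic $W$ by 3 and the hadronic boson by 4. Each quark or antiquark can emit a $W$ of one charge only. Let $\lambda$ be the fraction of the quark luminosity in which the two charges are equal, in a given bin and at a given angle. Let $\eta$ be the probability that a $Z$ is accepted as the hadronic boson, divided by that for a $W$.

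The contributions to the rate are:

| Subprocess | Weight | Squared amplitude |
|---|---|---|
| $W^\pm W^\pm\to W^\pm W^\pm$ | $\lambda$ | $F_s^2$ |
| $W^+W^-\to W^+W^-$, either lepton charge | $1-\lambda$ | $F_t^2+F_u^2$ |
| $ZZ\to W^+W^-$, either lepton charge | $\beta_s=2\zeta_1\zeta_2$ | $G_s^2$ |
| $WZ\to WZ$ | $\beta_t=\eta\zeta_2$ | $G_t^2$ |
| $ZW\to WZ$ | $\beta_u=\eta\zeta_1$ | $G_u^2$ |

In the first row, the factor $\frac12$ for identical bosons cancels against the choice of which one decays leptonically. Different rows have different flavors on the forward quark lines, so they do not interfere. The signal in bin $n$ is

$$
N_n(\alpha)=\int d\mu_n\,\rho,\qquad
\rho=\lambda F_s^2+(1-\lambda)(F_t^2+F_u^2)+\sum_j\beta_jG_j^2 .\tag{8}
$$

The positive measure $d\mu_n$ contains the luminosity, the factor $S^2$, the cuts and the detector response. It is independent of the couplings and will not have to be computed.

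I assume

$$
\tfrac12\le\lambda\le\tfrac34,\qquad 0.6\le\eta\le1.25 .\tag{9}
$$

Both ranges leave a margin. If $U$ and $D$ are the densities of partons that emit $W^+$ and $W^-$, then $\lambda$ is the average of $(1+\delta_1\delta_2)/2$, with $\delta=(U-D)/(U+D)$. The first condition thus holds whenever $0.18\le D/U\le1$. The signal comes from momentum fractions near 0.4–0.5, where $d/u\simeq0.3$ [12], so $\lambda\simeq0.65$. The CMS jet mass window of 65–105 GeV [6] contains both the $W$ and $Z$ peaks, so $\eta\simeq1$. Equations (7) and (9) imply

$$
\tfrac16\le\beta_j\le\tfrac45 .\tag{10}
$$

Write $\kappa^2\hat N_n$ for the signal of the reference operator (6). The main result is that, **for all real values of the five couplings and in every bin,**

$$
\boxed{\,N_n(\alpha)\ \ge\ \frac{\alpha_i^2}{K_i}\,\hat N_n,\qquad (K_4,K_5,K_6,K_7)=(10.4,\ 13.1,\ 51,\ 43.5).\,}\tag{11}
$$

*Derivation.* Put $x=x_s$. From Eqs. (5) and (10),

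$$
\rho\ge P+\tfrac16Q_Z,\qquad P\equiv(1-\lambda)Q_W+(2\lambda-1)F_s^2 .\tag{12}
$$

The reference has $Q_W=8\kappa^2$, $F_s=4\kappa x$ and $Q_Z=\frac32\kappa^2$. Hence

$$
\rho_{\rm ref}\le\kappa^2R,\qquad R\equiv8(1-\lambda)+16(2\lambda-1)x^2+\tfrac65\le\tfrac{304}{45}.\tag{13}
$$

It suffices to prove $R\alpha_i^2\le K_i(P+Q_Z/6)$ at each angle and then integrate. I first show that

$$
R\alpha_4^2\le10.4\,P,\qquad R\alpha_5^2\le13.1\,P,\qquad(\alpha_4+\alpha_5)^2\le\tfrac34P .\tag{14}
$$

Both $P$ and $R$ are affine in $\lambda$, so only $\lambda=\frac12$ and $\lambda=\frac34$ need to be checked. I use the Cauchy–Schwarz inequality $(\ell\cdot w)^2\le(\ell^TM^{-1}\ell)(w^TMw)$, valid for positive definite $M$. Applied to $Q_V$, it gives

$$
a_V^2\le\tfrac34Q_V,\qquad b_V^2\le Q_V,\qquad(b_V-a_V)^2\le\tfrac{11}4Q_V,\qquad(a_V+b_V)^2\le\tfrac34Q_V .\tag{15}
$$

At $\lambda=\frac12$ one has $P=Q_W/2$ and $R=5.2$. Since $\alpha_5=(b_W-a_W)/2$, Eq. (15) gives (14) with the smaller constants 7.8, 7.15 and $\frac38$.

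At $\lambda=\frac34$ the matrix of $P$ in the variables $(a_W,b_W)$ is

$$
M=\begin{pmatrix}\frac12+2x^2&\frac14+x(1-x)\\[2pt]\frac14+x(1-x)&\frac38+\frac12(1-x)^2\end{pmatrix}.
$$

Set $x=\frac12+y$, with $0\le y\le\frac16$. Then

$$
\Delta\equiv8\det M=2+4y+12y^2,\qquad R=5.2+8y+8y^2,
$$

and Cauchy–Schwarz gives

$$
\alpha_4^2\le\frac{4-4y+4y^2}{\Delta}P,\qquad
\alpha_5^2\le\frac{5+3y+y^2}{\Delta}P,\qquad
(\alpha_4+\alpha_5)^2\le\frac{1+3y+9y^2}{\Delta}P .
$$

The first inequality in (14) follows from $R\le2.6\Delta$ and $4-4y+4y^2\le4$. The third follows from $1+3y+9y^2\le\frac34\Delta$. For the second,

$$
13.1\Delta-R(5+3y+y^2)=0.2-3.2y+88y^2-32y^3-8y^4\ \ge\ 0.2-3.2y+82y^2 ,
$$

and the last quadratic has negative discriminant. This proves (14), and with it Eq. (11) for $i=4,5$.

Next, Eqs. (13) and (15) give $Rb_Z^2\le40.6\,(Q_Z/6)$ and $Ra_Z^2\le30.4\,(Q_Z/6)$. Since $\alpha_6=b_Z-\alpha_4$,

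$$
R\alpha_6^2\le\Big(\sqrt{10.4\,P}+\sqrt{40.6\,Q_Z/6}\Big)^2\le51\,(P+Q_Z/6).
$$

The same step for $\alpha_7=a_Z-\alpha_5$ gives the constant $13.1+30.4=43.5$. This completes the derivation of Eq. (11).

*Optimality.* Take $\lambda=\frac34$ and concentrate the measure at one angle, where the Cauchy–Schwarz inequality can be saturated.

- For $x\to\frac12$ and $\beta_j=\frac45$, any valid constants must satisfy $K_4\ge10.4$ and $K_5\ge13$.
- For $x=\frac23$ and $\beta_j=\frac16$, one has $\rho_{\rm ref}=\frac{209}{36}\kappa^2$. This forces $K_6\ge\frac{209}{36}(\frac{31}{27}+6)\simeq41.5$ and $K_7\ge\frac{209}{36}(\frac{199}{108}+\frac92)\simeq36.8$.

Given only these ranges of $\lambda$ and $\beta_j$, the constant $K_4$ is thus optimal, and no $\sqrt{K_i}$ can be lowered by more than 10%.

*Custodial case.* For $\alpha_6=\alpha_7=0$ the constants improve to $K_4=7.1$ and $K_5=9$. To see this, let $C$ be the matrix of $P+Q_Z/6$ in the variables $(\alpha_4,\alpha_5)$. At $\lambda=\frac12$ its entries are $(C_{11},C_{12},C_{22})=(3,\frac83,\frac{10}3)$, which give the constants 6 and 5.4. At $\lambda=\frac34$,

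$$
C_{11}=\tfrac{11}4+\tfrac32y+\tfrac12y^2,\qquad C_{12}=\tfrac{13}6-y-y^2,\qquad C_{22}=\tfrac73-2y+2y^2,
$$

and $\det C=\frac{31}{18}+\frac73y+7y^2$. The required inequalities are

$$
7.1\det C-RC_{22}\ge0.09+8y+36y^2>0,\qquad 9\det C-RC_{11}\ge1.2-8.8y+23y^2>0 .
$$

*Confidence level.* Let $\bar\kappa$ be the 95% CL upper limit on $|\kappa|$, regarded as a function of the observed counts. I assume that adding events to the signal region does not lower $\bar\kappa$. This is true of a counting experiment. For the profiled fit of Ref. [6] it is an assumption, of the kind usually made when a search is reinterpreted.

Let $\alpha$ be the true couplings, and set $\kappa_*=\max_i|\alpha_i|/\sqrt{K_i}$, with $i=4,\dots,7$. By Eq. (11), the counts are distributed as those of the reference model at $\kappa_*$ plus independent nonnegative Poisson counts. The reference counts alone give $\bar\kappa\ge\kappa_*$ with probability at least 95%, and the extra counts cannot lower $\bar\kappa$. Therefore

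$$
|\alpha_i|\le\sqrt{K_i}\;\bar\kappa\qquad(i=4,5,6,7)\tag{16}
$$

hold together with probability at least 95%.

*Numerical bounds.* For the $WV$ channel alone, Table 3 of Ref. [6] gives $|f_{S0}|/\Lambda^4<2.7\ {\rm TeV}^{-4}$ at 95% CL, so $\bar\kappa=6.2\times10^{-4}$. This observed limit benefits from a deficit of events, so Table I also shows the result for the expected limit of $4.2\ {\rm TeV}^{-4}$. Both improve on Ref. [4].

**Table I.** Bounds at 95% CL on $|\alpha_i|$, in units of $10^{-3}$, with all five couplings free and no unitarization. The gain compares the observed bound with Ref. [4].

| Coupling | Ref. [4], marginalized | Eq. (16), observed | Eq. (16), expected | Gain |
|---|---|---|---|---|
| $\alpha_4$ | 9 | **2.0** | 3.1 | 4.5 |
| $\alpha_5$ | 18 | **2.2** | 3.5 | 8 |
| $\alpha_6$ | 11 | **4.4** | 6.9 | 2.5 |
| $\alpha_7$ | 17 | **4.1** | 6.4 | 4.2 |

In the custodial case the observed bounds on $(|\alpha_4|,|\alpha_5|)$ become $(1.7,\,1.9)\times10^{-3}$, against $(3.5,\,5.0)\times10^{-3}$ in Ref. [4]. The ATLAS fit [5], which also floats operators with field strengths, gives $|f_{S02}|/\Lambda^4<4.88$ and $|f_{S1}|/\Lambda^4<9.82\ {\rm TeV}^{-4}$. These correspond to $(2.2,\,2.3)\times10^{-3}$.

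### B. $pp\to ZZjj$

The $WV$ signal does not contain $z$, so $\alpha_{10}$ needs a second channel. From Eq. (3),

$$
\alpha_{10}-\tfrac12z=\tfrac12(\alpha_4+\alpha_5)-(a_Z+b_Z).
$$

Equations (13)–(15) show that this combination obeys Eq. (11) with $K=\frac{304}{45}(\frac3{16}+\frac92)<32$. Its magnitude is therefore below $3.5\times10^{-3}$.

In the $ZZjj$ final state, the counting that led to Eq. (8) gives

$$
\rho_{ZZ}=(1-\lambda)G_s^2+4\zeta_1\zeta_2z^2 .\tag{17}
$$

This is at least the signal of a pure $ZZZZ$ coupling with the same $z$. Under the same statistical assumption, a one-parameter limit on $\alpha_{10}$ then bounds $z$ for any values of the other couplings.

Reference [4] finds $|C_{26}|<0.0013$ with the other couplings set to zero. Its operator lacks the factor $\frac12$ in Eq. (1), so $\alpha_{10}=2C_{26}$ and $|z|<5.2\times10^{-3}$. Combining the two channels gives $|\alpha_{10}|<6.1\times10^{-3}$ at no less than 90% CL. This closes the five-dimensional region, but it is weaker than the marginalized bound $|\alpha_{10}|<4\times10^{-3}$ of Ref. [4].

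## IV. Discussion and Conclusions

The rate formulas can be compared with the collaborations' own simulations. The operator $\mathcal O_{S1}$ has $(a_W,b_W,a_Z,b_Z,z)=\kappa(0,2,1,0,1)$, and the ratio of the limits on $f_{S1}$ and $f_{S0}$ should be close to $(N_{S0}/N_{S1})^{1/2}$. For this estimate only, take an acceptance flat in $\cos\theta$, with $\lambda=0.65$, $\zeta=0.4$ and $\eta=1$. In the $WV$ channel,

$$
\frac{N_{S0}}{N_{S1}}=
\frac{16\lambda+\frac{32}5(1-\lambda)+\frac{14}{15}\zeta^2+\frac{56}{15}\eta\zeta}
{\frac{28}{15}\lambda+\frac{224}{15}(1-\lambda)+8\zeta^2+\frac85\eta\zeta}.\tag{18}
$$

The leptonic channels keep only the corresponding terms. The $ZV$ channel adds $\zeta(G_t^2+G_u^2)$ to Eq. (17).

**Table II.** Ratio of the limit on $f_{S1}$ to the limit on $f_{S0}$.

| Channel | Estimate | CMS expected limits |
|---|---|---|
| $W^\pm W^\pm$ [13] | 2.93 | 3.0 |
| $WZ$ [13] | 1.53 | 1.6 |
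| $WV$ [6] | 1.31 | 1.24 |
| $ZV$ [6] | 0.95 | 0.77 |

The first three rows, which test the subprocesses in Eq. (8), agree within 6%. Varying $\lambda$ from $\frac12$ to $\frac34$ moves the $WV$ estimate from 1.12 to 1.47, so the published value also supports the range (9). I cannot account for the larger difference in the last row, and the $ZV$ limit is not used here.

The neglected terms have been estimated but not rigorously bounded. Mass corrections and transverse polarizations are suppressed by $M_Z^2/s$, up to logarithms, and the signal is concentrated at $\sqrt s\gtrsim2$ TeV. At 2 TeV the reference same-sign amplitude at the limit is $f_{S0}s^2/\Lambda^4\simeq43$, while the SM longitudinal amplitude is of order one. Interference is therefore small, as the symmetry of the CMS intervals also indicates. If all such effects, or a failure of Eq. (9), weakened Eq. (11) by some factor, the bounds would grow by its square root. A factor of 6 in the rate would be needed to erase the smallest gain in Table I.

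Like the numbers they are compared with, these bounds use energies at which the tree amplitudes exceed partial-wave unitarity. They should not be compared with unitarized limits or with dispersive bounds at a fixed cutoff [14]. Equation (11) itself survives any energy cutoff or common form factor, since these only change $d\mu_n$. A $WV$ limit obtained with such a prescription can be inserted in Eq. (16), as long as the quadratic term still dominates.

In summary, crossing symmetry makes a charge-blind $WV$ search sensitive to every $WWWW$ and $WWZZ$ coupling of order $p^4$. Under the stated assumptions, one published limit confines $\alpha_{4,5,6,7}$ simultaneously to a few times $10^{-3}$. This is more than an order of magnitude below the one-parameter reach of Ref. [2], and a factor of 2.5 to 8 below the five-parameter LHC fit. Any later $WV$ limit converts in the same way.
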